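\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Construction}{Construction}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Length Bound for Minimum Storage Regenerating Codes and New Codes with the Optimal Update Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum storage regenerating code with $r$ parity nodes and node capacity $\alpha$ is conjectured to have at most $(r+1)\log_r\alpha+O(1)$ systematic nodes. We prove that every linear code of this kind has at most $2\log_r\alpha+u+1$ systematic nodes, where $u$ depends only on the relative position of the repair subspaces. This proves the conjecture, for every $r$ and every finite field, when the repair subspaces have a Helly property that the longest known constructions share. For such codes with two parity nodes and $\alpha=2^m\ge4$, the exact maximum is $3m$. Without the Helly property the conjecture remains open. We also construct two families of codes with two parity nodes in which all nodes are repaired optimally. The first has $2m+1$ systematic nodes and the optimal update property, over $\F_9$ for every $m$. The second has $2m+2$ systematic nodes and meets our general bound with equality.
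\end{abstract}

\begin{IEEEkeywords}
Anticommuting matrices, distributed storage, invariant subspace, MSR code, optimal update, sub-packetization.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{distributed} storage system has to survive the loss of several nodes, and it has to replace a single lost node cheaply. Minimum storage regenerating (MSR) codes \cite{Dimakis} do both with the least possible redundancy. A file of $k\alpha$ symbols is kept uncoded on $k$ \emph{systematic nodes}, and $r\ge2$ \emph{parity nodes} hold $\alpha$ further symbols each. Two properties are required:
\begin{itemize}
\item[(a)] \emph{MDS property:} the file is determined by any $k$ of the $n=k+r$ nodes.
\item[(b)] \emph{Optimal repair property:} a lost node can be rebuilt from $\alpha/r$ symbols sent by each of the other nodes.
\end{itemize}
Encoding and repair are linear throughout this paper. Our bounds need (b) only for the systematic nodes, while our constructions provide it for all nodes.

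The central question about high rate MSR codes is how large $k$ can be for a given $\alpha$. For $\alpha=r^m$, the Zigzag code \cite{Zigzag} has $k=m+1$ and the long MDS code \cite{Long} has $k=(r+1)m$. The invariant subspace framework of Li, Tang and Parampalli \cite{LTP} gives another code with $r=2$ and $k=3m$. Codes of length $n=(r+1)m$ that repair all nodes were found in \cite{WLHY,LWHY}. In the other direction, improving on \cite{Access,GTC}, Alrabiah and Guruswami \cite{AG} proved that
\[
k\le \frac{2\ln\alpha}{\ln\frac{r^2}{r^2-r+1}}+1,
\]
which is about $4.82\log_2\alpha+1$ for $r=2$. Sharpening a conjecture in \cite{Access}, they conjectured that
\begin{equation}\label{conj}
k\le (r+1)\log_r\alpha+O(1).
\end{equation}
The closest earlier results with this coefficient concern $r=2$ and fix much of the code in advance. The bound $k\le3m$ holds for codes whose coding and repair matrices have the shapes prescribed in \cite[Proposition 1]{LTP}. It also holds for extensions of an optimal access code with $2m$ systematic nodes \cite{Long}.

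The main contribution of this paper is a bound that accounts for the coefficient $r+1$ as $2+(r-1)$. For every MSR code we show that
\begin{equation}\label{main}
k\le 2\log_r\alpha+u+1,
\end{equation}
where $u$ is the largest size of an unbalanced set of repair subspaces (Definition \ref{def:bal}). In particular, no $r$ members of such a set span the whole space. If the repair subspaces have the Helly property of Definition \ref{def:helly}, then $u\le(r-1)\log_r\alpha$ and \eqref{conj} follows. For $r=2$ the property says that pairwise intersecting repair subspaces have a common nonzero vector. No shape is prescribed for the coding matrices. For $r=2$ and $m\ge2$ we further remove the additive constant. We do not prove \eqref{conj} for codes without the Helly property, and Remark \ref{rem:limit} shows that \eqref{main} alone does not give $k\le(r+1)\log_r\alpha+1$ for them.

We also give two new codes $\mathcal{D}_1$ and $\mathcal{D}_2$ with $r=2$. The optimal update codes in \cite{LTP,Long} have $k=2m$, and those in \cite{LTP} need a field that grows with $m$. The code $\mathcal{D}_1$ has the optimal update property with $k=2m+1$, works over $\F_9$, and also repairs its parity nodes optimally. The code $\mathcal{D}_2$ attains \eqref{main} for every $m$. It includes an $(8,6)$ code with $\alpha=4$ and a $(10,8)$ code with $\alpha=8$, half the capacity needed in \cite{WLHY}. Table \ref{tab} compares these codes with earlier ones.

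\begin{table*}[t]
\centering
\caption{MSR codes with two parity nodes and $\alpha=2^m$. Here $p$ is any odd prime that does not divide $m((m+1)^2+1)$, and a dash means that the property is not claimed.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
Code & $k$ & Optimal update & Optimal repair of parity nodes & Field size\\
\hline
Zigzag code \cite{Zigzag} & $m+1$ & yes & -- & $3$\\
Hadamard code \cite{Hadamard} & $m-1$ & yes & yes & linear in $m$\\
Long MDS code \cite{Long}, code $\mathcal{C}_1$ of \cite{LTP} & $3m$ & -- & -- & $\ge 2m+1$\\
Code $\mathcal{C}_4$ of \cite{LTP} & $2m$ & yes & -- & $\ge m+1$\\
Code of \cite{WLHY} & $3m-2$ & -- & yes & linear in $m$\\
\hline
New code $\mathcal{D}_1$ & $2m+1$ & yes & yes & $9$\\
New code $\mathcal{D}_2$ & $2m+2$ & -- & yes & $p^2$\\
\hline
\end{tabular}
\end{table*}

Section II recalls the repair conditions and introduces balanced sets and the Helly property. Section III states the bounds, Section IV presents the new codes, and Section V concludes. The longer proofs are collected in the Appendix.

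\section{Preliminaries}

Let $\F_q$ be a finite field, let $V=\F_q^\alpha$ be the space of row vectors, and write $[s]=\{1,\dots,s\}$. The row space of a matrix $S$ is $\spn(S)$. Systematic node $j\in[k]$ stores a column vector $f_j$ of length $\alpha$, and parity node $k+t$ stores
\[
f_{k+t}=A_{t,1}f_1+\cdots+A_{t,k}f_k,\qquad t\in[r].
\]
The $A_{t,j}$ are the \emph{coding matrices}. When systematic node $i$ fails, node $j\ne i$ sends $S_{i,j}f_j$, where the \emph{repair matrix} $S_{i,j}$ has size $\frac{\alpha}{r}\times\alpha$. Every MSR code satisfies the following requirements \cite[Section II]{Access}, \cite[Section II]{Long}.
\begin{itemize}
\item[R1.] Every $A_{t,j}$ is invertible.
\item[R2.] $\spn(S_{i,k+t}A_{t,j})=\spn(S_{i,j})$ for all $t\in[r]$ and distinct $i,j\in[k]$.
\item[R3.] $\bigoplus_{t\in[r]}\spn(S_{i,k+t}A_{t,i})=V$ for all $i\in[k]$.
\end{itemize}
The code has the \emph{optimal update property} if changing one systematic symbol changes only one symbol in each parity node. This means that every $A_{t,j}$ is \emph{monomial}, i.e., it has exactly one nonzero entry in each row and each column.

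\subsection{Repair subspaces}

Put $S_i=S_{i,k+1}$. We call $W_i=\spn(S_i)$ the \emph{repair subspace} of node $i$. It has dimension $\alpha/r$. Following \cite{Access}, we use node $k$ as a reference and define
\[
B_{t,j}=A_{1,k}A_{t,k}^{-1}A_{t,j}A_{1,j}^{-1},\qquad t\in[r],\ j\in[k-1].
\]
For $i\in[k-1]$, R2 gives $\spn(S_{i,k+t})=W_iA_{1,k}A_{t,k}^{-1}$. Substituting this into R2 and R3, we obtain
\begin{align}
W_iB_{t,j}&=W_i,\qquad i\ne j,\label{inv}\\
\bigoplus_{t\in[r]}W_jB_{t,j}&=V\label{gen}
\end{align}
for $i,j\in[k-1]$. For a subspace $U\subseteq V$, let
\[
d_j(U)=\dim U-r\dim(U\cap W_j).
\]
We say that $U$ is \emph{$j$-invariant} if $UB_{t,j}=U$ for all $t$. Part (i) of the next lemma is the intersection argument of \cite{Access}.

\begin{Lemma}\label{lem:int}
Let $j\in[k-1]$ and $I\subseteq[k-1]$.
\begin{itemize}
\item[(i)] If $U$ is $j$-invariant, then $d_j(U)\ge0$. Consequently $\dim\bigcap_{i\in I}W_i\le\alpha/r^{|I|}$.
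\item[(ii)] If $\dim(W_i\cap W_l)=\alpha/r^2$ for all distinct $i,l\in I$, then $\dim\bigcap_{i\in I}W_i=\alpha/r^{|I|}$.
\end{itemize}
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\subsection{Balanced sets and the Helly property}

\begin{Definition}\label{def:bal}
A set $T\subseteq[k-1]$ is \emph{balanced} if there are real weights $\theta_i\ge0$, $i\in T$, not all zero, such that
\begin{equation}\label{bal}
\sum_{i\in T}\theta_i\,d_i(U)\ge0\quad\text{for every subspace }U\subseteq V.
\end{equation}
Otherwise $T$ is \emph{unbalanced}. We denote by $u$ the largest size of an unbalanced set.
\end{Definition}

Condition \eqref{bal} is semistability of a weighted system of subspaces in the sense of geometric invariant theory \cite{King}. No result from that theory will be needed. The empty set is unbalanced. If $r$ of the subspaces $W_i$, $i\in T$, span $V$, then $T$ is balanced. Indeed, their sum is direct, so their intersections with any $U$ have total dimension at most $\dim U$. Thus \eqref{bal} holds with weight $1$ on these $r$ indices and weight $0$ elsewhere.

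\begin{Definition}\label{def:helly}
An MSR code has the \emph{Helly property} if, for every $T\subseteq[k-1]$, one of the following holds:
\begin{itemize}
\item some $r$ of the subspaces $W_i$, $i\in T$, span $V$;
\item $T$ is a union of at most $r-1$ sets $I$ with $\bigcap_{i\in I}W_i\ne0$.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{prop:helly}
Each of the following conditions on $W_1,\dots,W_{k-1}$ implies the Helly property.
\begin{itemize}
\item[(i)] $r=2$, and any two of the subspaces meet in dimension $0$ or $\alpha/4$.
\item[(ii)] The subspaces can be divided into groups such that any $r$ from one group span $V$, and any two from different groups meet in dimension $\alpha/r^2$.
\item[(iii)] $V=(\F_q^r)^{\otimes m}$, and each subspace is obtained by replacing one tensor factor by a line in it.
\end{itemize}
\end{Proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

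The two values in (i) are the extreme values allowed by Lemma \ref{lem:int}. Condition (iii) describes repair along one digit of the row index. It holds, for instance, for the long MDS code \cite{Long} and for the four codes of \cite{LTP}. Conditions (i) and (ii) do not presuppose a tensor structure, and both codes in Section IV satisfy (i).

\section{Bounds on the number of systematic nodes}

\subsection{A bound for all MSR codes}

Alrabiah and Guruswami \cite{AG} count the matrices that preserve a set of repair subspaces. We count instead the matrices that commute with a set of the $B_{t,j}$. For $T\subseteq[k-1]$, let $C_T$ be the space of $\alpha\times\alpha$ matrices $X$ such that
\[
XB_{t,j}=B_{t,j}X\quad\text{for all }t\in[r]\text{ and }j\in[k-1]\setminus T.
\]
Then $\dim C_{[k-1]}=\alpha^2$, and every $C_T$ contains the identity matrix. The key step shows that a suitable deletion from a balanced set divides the dimension by at least $r$. Its proof adapts the standard argument that the kernel of a map between semistable objects of equal slope has that same slope.

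\begin{Lemma}\label{lem:key}
If $T$ is balanced with weights $\theta_i$, then
\[
r\sum_{i\in T}\theta_i\dim C_{T\setminus\{i\}}\le\Big(\sum_{i\in T}\theta_i\Big)\dim C_T .
\]
\end{Lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Theorem}\label{thm:all}
Every $(k+r,k)$ MSR code with node capacity $\alpha$ satisfies
\[
k\le2\log_r\alpha+u+1.
\]
\end{Theorem}
\begin{IEEEproof}
We claim that
\begin{equation}\label{low}
\dim C_T\ge r^{|T|-u}\quad\text{for every }T\subseteq[k-1].
\end{equation}
If $T$ is unbalanced, then $|T|\le u$ and the claim is clear. If $T$ is balanced, Lemma \ref{lem:key} gives an $i\in T$ with $\dim C_T\ge r\dim C_{T\setminus\{i\}}$, and the claim follows by induction on $|T|$. Taking $T=[k-1]$ yields $\alpha^2\ge r^{k-1-u}$.
\end{IEEEproof}

If any $r$ repair subspaces span $V$, then $u\le r-1$. So repair subspaces in general position force a short code.

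\begin{Corollary}\label{cor:gp}
If any $r$ of $W_1,\dots,W_{k-1}$ span $V$, then $k\le2\log_r\alpha+r$.
\end{Corollary}

\subsection{Codes with the Helly property}

\begin{Theorem}\label{thm:helly}
Every $(k+r,k)$ MSR code with the Helly property satisfies
\[
k\le(r+1)\log_r\alpha+1.
\]
\end{Theorem}
\begin{IEEEproof}
An unbalanced set contains no $r$ subspaces that span $V$. It is therefore a union of at most $r-1$ sets $I$ with $\bigcap_{i\in I}W_i\ne0$. Each has $|I|\le\log_r\alpha$ by Lemma \ref{lem:int}(i). Hence $u\le(r-1)\log_r\alpha$, and Theorem \ref{thm:all} applies.
\end{IEEEproof}

The long MDS code shows that, for $\alpha=r^m$ and large fields, this bound is within one node of the truth. The extra node does occur for $r=\alpha=2$ \cite{Access}. For two parity nodes this is the only exception.

\begin{Theorem}\label{thm:exact}
Let $r=2$ and $\alpha=2^m$ with $m\ge2$. Every MSR code with the Helly property satisfies $k\le3m$. Thus the long MDS code \cite{Long} and the code $\mathcal{C}_1$ of \cite{LTP} have the largest number of systematic nodes in this class.
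\end{Theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

For $\alpha=4$, Lemma \ref{lem:int}(i) makes condition (i) of Proposition \ref{prop:helly} automatic.

\begin{Corollary}\label{cor:four}
Every MSR code with two parity nodes and $\alpha=4$ has $k\le6$.
\end{Corollary}

\begin{Remark}\label{rem:limit}
The inequality $u\le(r-1)\log_r\alpha$ does not hold for all codes. Let $r=2$, $k=4$ and $q$ be odd. Let $V$ have a basis $e_{jl}=e_{lj}$ indexed by the six pairs in $[4]$, and let $W_j$ be spanned by the pairs containing $j$. Let $L_j$ send $e_{jl}$ to $\sum_{h\ne j,l}e_{hl}$ and annihilate the pairs not containing $j$. Then $W_iL_j\subseteq W_i$ for $i\ne j$, and $W_j\oplus W_jL_j=V$. For suitable $\lambda_j$ in a large field, $A_{1,j}=I$ and $A_{2,j}=L_j+\lambda_jI$ define an MSR code. The span $U$ of $e_{12},e_{13},e_{23}$ has $d_i(U)=-1$ for $i=1,2,3$. Hence $u=3>\log_26$.
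\end{Remark}

\section{New codes with two parity nodes}

In this section $q$ is an even power of an odd prime $p$. Every element of $\F_p$ is then a square in $\F_q$, and we fix $\iota\in\F_q$ with $\iota^2=-1$. Put
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-\iota\\ \iota&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We use the classical anticommuting matrices of Jordan and Wigner \cite{JW}. Start with the list containing the $1\times1$ matrix $(1)$. In each of $m$ rounds, replace every member $\Gamma$ by $\sigma_1\otimes\Gamma$, and append $\sigma_2\otimes I$ and $\sigma_3\otimes I$. This produces monomial matrices $\Gamma_1,\dots,\Gamma_{2m+1}$ of order $2^m$ with
\begin{equation}\label{anti}
\Gamma_i^2=I,\qquad \Gamma_i\Gamma_j=-\Gamma_j\Gamma_i\quad(i\ne j).
\end{equation}
Sign patterns were used earlier to keep the field of the Zigzag code constant \cite{Zigzag}.

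\subsection{New code $\mathcal{D}_1$}

\begin{Construction}
Let $m\ge1$, $\alpha=2^m$ and $k=2m+1$. The parity nodes of the $(k+2,k)$ code $\mathcal{D}_1$ store
\[
f_{k+1}=\sum_{j=1}^kf_j,\qquad f_{k+2}=\sum_{j=1}^k\Gamma_jf_j.
\]
\end{Construction}

\begin{Theorem}\label{thm:d1}
The code $\mathcal{D}_1$ has the MDS property and the optimal update property, and all its $k+2$ nodes can be repaired optimally. In particular, one may take $q=9$ for every $m$.
\end{Theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Example}
For $m=1$ and $q=9$, the second parity node stores $f_5=\sigma_1f_1+\sigma_2f_2+\sigma_3f_3$. The matrix
\[
\Lambda=\sigma_1+\sigma_2+\sigma_3=\begin{pmatrix}1&1-\iota\\1+\iota&-1\end{pmatrix}
\]
has rank one, so one symbol from node $j$ determines $\Lambda f_j$. The first parity node is rebuilt from
\[
2f_4=\Lambda f_5+\sigma_1\Lambda f_1+\sigma_2\Lambda f_2+\sigma_3\Lambda f_3 .
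\]
\end{Example}

\subsection{New code $\mathcal{D}_2$}

Let $m\ge1$, $\alpha=2^m$ and $n=2m+4$. Assume that $p$ does not divide $m((m+1)^2+1)$. We now take the $n-1$ matrices $\Gamma_i$ of order $2\alpha$. For $x=(x_0,\dots,x_{n-1})\in\F_q^n$, put
\[
E(x)=x_0I+\iota\sum_{i=1}^{n-1}x_i\Gamma_i,\quad
\bar E(x)=x_0I-\iota\sum_{i=1}^{n-1}x_i\Gamma_i .
\]
With $\langle x,y\rangle=\sum_ix_iy_i$, the relations \eqref{anti} give
\begin{equation}\label{cliff}
\begin{split}
\bar E(x)E(y)+\bar E(y)E(x)&=2\langle x,y\rangle I,\\
E(x)\bar E(y)+E(y)\bar E(x)&=2\langle x,y\rangle I .
\end{split}
\end{equation}
Let $J$ be the all-one matrix of order $m+2$, and let
\[
G=\begin{pmatrix}J-I&J-(m+1)I\\ J-(m+1)I&I-J\end{pmatrix}.
\]
This symmetric matrix has zero diagonal. Its other entries are $\pm1$ and $-m$, so they are nonzero. From $J^2=(m+2)J$ we get $G^2=((m+1)^2+1)I$. Hence $G^{-1}$ is a nonzero multiple of $G$.

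The matrix $G$ is congruent over $\F_p$ to a diagonal matrix, whose entries are squares in $\F_q$. Thus $\F_q^n$ has a basis $v_1,\dots,v_n$ with $\langle v_i,v_j\rangle=G_{ij}$.

\begin{Construction}
Let $N_j$ be the space of column vectors $c$ with $E(v_j)c=0$. The code $\mathcal{D}_2$ consists of all $(c_1,\dots,c_n)$ such that
\[
c_j\in N_j\ \text{ for all }j,\qquad c_1+\cdots+c_n=0 .
\]
Node $j$ stores the coordinates of $c_j$ in a basis of $N_j$.
\end{Construction}

\begin{Theorem}\label{thm:d2}
The code $\mathcal{D}_2$ is a $(2m+4,2m+2)$ code with node capacity $\alpha=2^m$ and the MDS property, and all its nodes can be repaired optimally. Any two of its repair subspaces span $V$, so it meets Corollary \ref{cor:gp} and Theorem \ref{thm:all} with equality.
\end{Theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Example}
For $m=2$ we obtain an $(8,6)$ code with $\alpha=4$ over $\F_9$. By Corollary \ref{cor:four}, no linear MSR code with two parity nodes and this capacity is longer. For $m=3$ we obtain a $(10,8)$ code with $\alpha=8$ over $\F_{25}$.
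\end{Example}

\section{Concluding remarks}

We bounded the number of systematic nodes of an MSR code by $2\log_r\alpha+u+1$. For codes with the Helly property, this proves the conjectured coefficient $r+1$, and it leads to the exact value $3m$ for two parity nodes and $m\ge2$. We also constructed two codes with optimal repair of all nodes, one of which has the optimal update property over a field of nine elements.

The conjecture \eqref{conj} remains open in general. By Theorem \ref{thm:all}, a code with $k>(r+1)\log_r\alpha+1$ must have an unbalanced set of more than $(r-1)\log_r\alpha$ repair subspaces. Such sets exist by Remark \ref{rem:limit}, and we do not know whether they can be used to build longer codes.

\section*{Appendix}

\textbf{Proof of Lemma \ref{lem:int}}:
(i) The $r$ subspaces $(U\cap W_j)B_{t,j}$ lie in $U$, and their sum is direct by \eqref{gen}. Hence $d_j(U)\ge0$. By \eqref{inv}, an intersection of subspaces $W_i$ with $i\ne j$ is $j$-invariant. The second assertion follows by induction on $|I|$.

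(ii) For any subspaces $U$ and $U'$, the space $(U+U')\cap W_j$ contains $(U\cap W_j)+(U'\cap W_j)$. Therefore
\[
d_j(U\cap U')+d_j(U+U')\le d_j(U)+d_j(U').
\]
If $U$ and $U'$ are $j$-invariant, both terms on the left are nonnegative by (i). So the $j$-invariant subspaces with $d_j=0$ are closed under intersection.

Now fix $j\in I$. By hypothesis $d_j(W_i)=0$ for all $i\in I\setminus\{j\}$. Thus $U=\bigcap_{i\in I\setminus\{j\}}W_i$ satisfies $\dim(U\cap W_j)=(\dim U)/r$, and induction on $|I|$ completes the proof.
\hfill$\blacksquare$

\textbf{Proof of Proposition \ref{prop:helly}}:
Let $T\subseteq[k-1]$ contain no $r$ subspaces that span $V$.

(i) Any two members of $T$ intersect nontrivially, hence in dimension $\alpha/4$. By Lemma \ref{lem:int}(ii), the members of $T$ have a common nonzero vector.

(ii) The set $T$ has at most $r-1$ members in each group. Split it into at most $r-1$ sets, each with at most one member in each group, and apply Lemma \ref{lem:int}(ii) to these sets.

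(iii) Group the subspaces by the factor that is replaced. Two subspaces from different groups meet in dimension $\alpha/r^2$. Suppose that $r$ subspaces from one group do not span $V$. Their lines are then linearly dependent, so one of the subspaces, say $W_j$, lies in the sum $U\ne V$ of the others. Since $U$ is $j$-invariant, \eqref{gen} gives $U=V$, a contradiction. Hence (ii) applies.
\hfill$\blacksquare$

\textbf{Proof of Lemma \ref{lem:key}}:
For a linear space $\mathcal{Y}$ of $\alpha\times N$ matrices, write $S_i\mathcal{Y}=\{S_iY:Y\in\mathcal{Y}\}$ and
\[
e(\mathcal{Y})=\sum_{i\in T}\theta_i\big(r\dim(S_i\mathcal{Y})-\dim\mathcal{Y}\big).
\]

Step 1: We show that $e(\mathcal{Y})\ge0$ for every $\mathcal{Y}$, by induction on $N$. For $N=1$, let $U\subseteq V$ be the space of rows that annihilate $\mathcal{Y}$. Then $\dim\mathcal{Y}=\alpha-\dim U$ and
\[
\dim(S_i\mathcal{Y})=\alpha/r-\dim(U\cap W_i).
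\]
Hence $e(\mathcal{Y})=\sum_i\theta_id_i(U)\ge0$ by \eqref{bal}.

For $N>1$, let $\mathcal{Y}''$ be the space of last columns of members of $\mathcal{Y}$. Let $\mathcal{Y}'\subseteq\mathcal{Y}$ consist of the members whose last column is zero, regarded as $\alpha\times(N-1)$ matrices. Then $\dim\mathcal{Y}=\dim\mathcal{Y}'+\dim\mathcal{Y}''$. Taking the last column maps $S_i\mathcal{Y}$ onto $S_i\mathcal{Y}''$ and annihilates $S_i\mathcal{Y}'$, so
\[
\dim(S_i\mathcal{Y})\ge\dim(S_i\mathcal{Y}')+\dim(S_i\mathcal{Y}'').
\]
Thus $e(\mathcal{Y})\ge e(\mathcal{Y}')+e(\mathcal{Y}'')\ge0$.

Step 2: We show that $e(C_T)\le0$. Let $\mathcal{M}$ be the space of all $\alpha\times\alpha$ matrices. Since $\dim(S_i\mathcal{M})=\alpha^2/r$, we have $e(\mathcal{M})=0$, which settles the case $T=[k-1]$.

Otherwise, let $D(X)$ be the matrix obtained by placing side by side all the commutators
\[
B_{t,j}X-XB_{t,j},\qquad t\in[r],\ j\in[k-1]\setminus T.
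\]
The linear map $D$ has kernel $C_T$. Its image $\mathcal{Y}$ therefore satisfies
\begin{equation}\label{rk1}
\dim C_T+\dim\mathcal{Y}=\alpha^2 .
\end{equation}
Let $i\in T$ and suppose that $S_iX=0$. For $j\in[k-1]\setminus T$, the rows of $S_iB_{t,j}$ lie in $W_i$ by \eqref{inv}, so $S_iB_{t,j}X=0$. Hence $S_iD(X)=0$. It follows that $S_iX\mapsto S_iD(X)$ is a well-defined linear map from $S_i\mathcal{M}$ onto $S_i\mathcal{Y}$. It annihilates $S_iC_T$, and so
\begin{equation}\label{rk2}
\dim(S_iC_T)+\dim(S_i\mathcal{Y})\le\alpha^2/r .
\end{equation}
By \eqref{rk1} and \eqref{rk2}, $e(C_T)+e(\mathcal{Y})\le0$. Step 1 now gives $e(C_T)\le0$.

Step 3: Let $i\in T$, and let $X\in C_{T\setminus\{i\}}$ satisfy $S_iX=0$. Then
\[
S_iB_{t,i}X=S_iXB_{t,i}=0\quad\text{for all }t\in[r],
\]
so $X=0$ by \eqref{gen}. Since $C_{T\setminus\{i\}}\subseteq C_T$, we conclude that $\dim C_{T\setminus\{i\}}\le\dim(S_iC_T)$. Substituting this into $e(C_T)\le0$ proves the lemma.
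\hfill$\blacksquare$

\textbf{Proof of Theorem \ref{thm:exact}}:
By Theorem \ref{thm:helly} it suffices to exclude $k=3m+1$. Assume this value, and write $B_j=B_{2,j}$. Since $B_{1,j}=I$, \eqref{gen} reads $W_j\oplus W_jB_j=V$.

Form a graph on $[3m]$ by joining $i$ and $l$ when $W_i\cap W_l=0$. By the Helly property, the subspaces in an independent set of this graph have a common nonzero vector. Hence independent sets have size at most $m$, and $u\le m$.

Step 1: The graph consists of $m$ disjoint triangles.

By \eqref{low}, $\dim C_T\ge2^{|T|-m}$ for all $T$. Call $T$ \emph{tight} if equality holds. The set $[3m]$ is tight. If a tight set $T$ contains an edge $\{i,l\}$, then Lemma \ref{lem:key} with $\theta_i=\theta_l=1$ and all other weights zero gives
\[
\dim C_{T\setminus\{i\}}+\dim C_{T\setminus\{l\}}\le2^{|T|-m}.
\]
So both $T\setminus\{i\}$ and $T\setminus\{l\}$ are tight. Deleting the leaves of a spanning forest one at a time, we reach a tight set with one vertex in each connected component. A tight set has at least $m$ elements, because $\dim C_T\ge1$. Thus there are at least $m$ components. Since independent sets have size at most $m$, there are exactly $m$ components, and each is a complete graph.

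Choose one vertex from each component and intersect their subspaces in any order. By Lemma \ref{lem:int}(i), each of the $m$ steps at least halves the dimension. We start from dimension $2^m$ and end with a nonzero space, so each step halves it exactly. In particular,
\begin{equation}\label{quarter}
\dim(W_i\cap W_l)=\alpha/4
\end{equation}
whenever $i$ and $l$ lie in different components.

Fix a component, and let $U$ be the intersection of one subspace from each of the other components. Then $\dim U=2$. For $j$ in the fixed component, $U$ is $j$-invariant, and the spaces $U\cap W_j$ are distinct lines. If the component had four or more vertices, $B_j$ would preserve three distinct lines of $U$. It would then act on $U$ as a scalar, contradicting $W_j\cap W_jB_j=0$. So each of the $m$ components has at most three vertices, and hence exactly three.

Step 2: We locate the matrices $B_j$.

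The three subspaces of a triangle $g$ are pairwise complementary. We may therefore identify $V$ with $\F_q^2\otimes V'$ so that they become $(1,0)\otimes V'$, $(0,1)\otimes V'$ and $(1,1)\otimes V'$. Let $\mathcal{M}_g$ be the algebra of all matrices $X\otimes I$, where $X$ is a $2\times2$ matrix. It is spanned by the projections onto one of the three subspaces along another. A matrix that preserves all three subspaces commutes with these projections, and hence with $\mathcal{M}_g$.

Let $l$ lie outside $g$, and let $i,j\in g$ be distinct. By \eqref{quarter},
\[
W_l=(W_l\cap W_i)\oplus(W_l\cap W_j).
\]
Hence $\mathcal{M}_g$ preserves $W_l$, and so the $m$ algebras $\mathcal{M}_g$ commute with each other. Their tensor product is a simple algebra of dimension $4^m=\alpha^2$, so multiplication identifies it with the algebra of all $\alpha\times\alpha$ matrices. Thus a matrix that commutes with every $\mathcal{M}_h$, $h\ne g$, lies in $\mathcal{M}_g$. By \eqref{inv}, $B_j\in\mathcal{M}_g$ for all $j\in g$.

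Step 3: Node $k$ cannot be repaired.

Let $Z=\spn(S_{k,k+2}A_{2,k}A_{1,k}^{-1})$. For $i=k$, R2 and R3 say that
\begin{equation}\label{last}
ZB_j=W_k\ \text{ for all }j\in[3m],\qquad Z\cap W_k=0.
\end{equation}
Number the nodes so that $g=\{1,2,3\}$ is a triangle. Since $m\ge2$, vertex $4$ exists and lies in another triangle. Let $\mathcal{A}$ and $\mathcal{A}'$ be the subalgebras of $\mathcal{M}_g$ that preserve $Z$ and $W_k$, respectively. Since $W_k=ZB_4$ and $B_4$ commutes with $\mathcal{M}_g$, we have $\mathcal{A}'=\mathcal{A}$. Since $W_k=ZB_1$, we also have $\mathcal{A}'=B_1^{-1}\mathcal{A}B_1$. Hence $B_1$ normalizes $\mathcal{A}$.

The matrices $B_1,B_2,B_3$ are linearly independent, because $W_j$ is preserved by two of them but not by $B_j$. By \eqref{last}, $\mathcal{A}$ contains $B_jB_1^{-1}$ for $j=1,2,3$, and it does not contain $B_1$. So $\dim\mathcal{A}=3$.

An irreducible algebra of $2\times2$ matrices over $\F_q$ is either the full algebra or a field of dimension two. Therefore $\mathcal{A}$ preserves a line of $\F_q^2$. Having dimension three, it is the full stabilizer of this line, and it preserves no other line. Since $B_1$ normalizes $\mathcal{A}$, it preserves the line as well. Thus $B_1\in\mathcal{A}$, a contradiction.
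\hfill$\blacksquare$

\textbf{Proof of Theorem \ref{thm:d1}}:
The coding matrices are monomial, which gives the optimal update property. For two parity nodes in this form, the MDS property means that every $\Gamma_i$ and every $\Gamma_i-\Gamma_j$ with $i\ne j$ is invertible. This holds because $\Gamma_i^2=I$ and $(\Gamma_i-\Gamma_j)^2=2I$. It remains to describe the repair. If a matrix $M$ has rank at most $\alpha/2$, then node $j$ can convey $Mf_j$ with $\alpha/2$ symbols.

Case 1: Systematic node $i$ fails. The matrices $I+\Gamma_i$ and $I-\Gamma_i$ have product zero and are conjugate under any other $\Gamma_j$. Hence both have rank at most $\alpha/2$. Node $k+2$ conveys $(I+\Gamma_i)f_{k+2}$, and every other surviving node $j$ conveys $(I-\Gamma_i)f_j$. By \eqref{anti},
\begin{align*}
(I-\Gamma_i)f_i&=(I-\Gamma_i)f_{k+1}-\sum_{j\in[k]\setminus\{i\}}(I-\Gamma_i)f_j,\\
(I+\Gamma_i)f_i&=(I+\Gamma_i)f_{k+2}-\sum_{j\in[k]\setminus\{i\}}\Gamma_j(I-\Gamma_i)f_j .
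\end{align*}
Adding the two equations gives $2f_i$.

Case 2: A parity node fails. Let $\Lambda=\Gamma_1+\cdots+\Gamma_k$. Then $\Lambda^2=kI$ and $\Lambda\Gamma_j+\Gamma_j\Lambda=2I$ for every $j$. Choose $\tau\in\F_q$ with $\tau^2=k$, and put $\Lambda_\pm=\Lambda\pm\tau I$, so that $\Lambda_+\Lambda_-=0$. The invertible matrix $\Gamma_1-\Gamma_2$ anticommutes with $\Lambda$, so it conjugates $\Lambda_+$ to $-\Lambda_-$. Hence $\Lambda_+$ and $\Lambda_-$ both have rank at most $\alpha/2$.

Apply the identity $\Lambda_+\Gamma_j+\Gamma_j\Lambda_-=2I$ to $f_j$ and to $\Gamma_jf_j$, and sum over $j$. This gives
\begin{align*}
2f_{k+1}&=\Lambda_+f_{k+2}+\sum_{j=1}^k\Gamma_j\Lambda_-f_j,\\
2f_{k+2}&=\Lambda_+f_{k+1}+\sum_{j=1}^k\Gamma_j\Lambda_-\Gamma_jf_j .
\end{align*}
In each equation, every surviving node is multiplied by a matrix of rank at most $\alpha/2$.
\hfill$\blacksquare$

\textbf{Proof of Theorem \ref{thm:d2}}:
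Suppose that $\langle x,x\rangle=\langle y,y\rangle=0$ and $\langle x,y\rangle\ne0$. By \eqref{cliff}, $E(x)\bar E(x)=E(y)\bar E(y)=0$, and
\[
2\langle x,y\rangle c=\bar E(x)E(y)c+\bar E(y)E(x)c
\]
for every column vector $c$. The two terms on the right lie in $\ker E(x)$ and $\ker E(y)$, respectively. Both vanish if $c$ lies in both kernels. Thus
\begin{equation}\label{compl}
\ker E(x)\oplus\ker E(y)=\F_q^{2\alpha},
\end{equation}
and the same holds with $\bar E$ in place of $E$.

By \eqref{compl}, the spaces $N_1,\dots,N_n$ are pairwise complementary. Since $n\ge3$, each has dimension $\alpha$. Moreover, any choice of $n-2$ of the $c_j$ extends to exactly one codeword. This is the MDS property.

Let $w_1,\dots,w_n$ be the basis dual to $v_1,\dots,v_n$. Its Gram matrix is $G^{-1}$, so $\langle w_i,w_l\rangle=0$ if and only if $i=l$. To repair node $i$, each node $j\ne i$ conveys $E(w_i)c_j$. These vectors sum to $-E(w_i)c_i$. By \eqref{compl} for the pair $w_i,v_i$, the matrix $E(w_i)$ has rank $\alpha$ and is injective on $N_i$. Hence $c_i$ is recovered.

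Node $j$ needs to send only $\dim Y_j$ symbols, where $Y_j=E(w_i)N_j$. Since $\langle w_i,v_j\rangle=0$, \eqref{cliff} shows that $Y_j\subseteq\ker\bar E(v_j)$. For two distinct surviving nodes $j$ and $l$, it follows that $Y_j\cap Y_l=0$. On the other hand, $Y_j+Y_l$ is the whole image of $E(w_i)$, so
\[
\dim Y_j+\dim Y_l=\alpha .
\]
There are at least three surviving nodes, and therefore every $Y_j$ has dimension $\alpha/2$.

Finally, let $i$ and $l$ be distinct systematic nodes. By \eqref{compl}, $E(w_i)$ and $E(w_l)$ have no common nonzero kernel vector. So the two repair matrices used at node $k+1$ together have rank $\alpha$, that is, $W_i+W_l=V$. Hence $u\le1$, and $k=2\log_2\alpha+2$ meets both bounds.
\hfill$\blacksquare$

\end{document}
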